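# A convexity proof that Fox–Neuwirth trees compute Sinha's spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marino's theorem identifies Sinha's spectral sequence for long knots in $\mathbb R^m$, from the first page on, with a spectral sequence built from Fox–Neuwirth trees. We give a short proof for all $m\ge2$ and all coefficients, including the underlying equivalence of semicosimplicial spaces. It rests on one system of bilinear inequalities and on straight-line homotopies. We also show that the original definition needs a correction when $m\ge3$, because its two extremal cofaces do not preserve the order on trees. One can either amend these two cofaces or keep them and enlarge the complex. The same proof covers both choices.

## 1. Introduction

**Known results.** Let $\mathrm{Conf}(n)$ be the space of $n$ distinct labelled points in $\mathbb R^m$. Sinha [S] made the Kontsevich compactifications $K(n)\simeq \mathrm{Conf}(n)$ into a cosimplicial space. For $m\ge4$, its homology spectral sequence converges to the homology of the space $\overline{\mathrm{Emb}}_m$ of long knots modulo immersions. Blagojević and Ziegler [BZ] realized the order complex $B(n)$ of the poset of Fox–Neuwirth trees as a deformation retract of $\mathrm{Conf}(n)$.

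The resulting equivalences $|B(n)|\to K(n)$ do not commute with cofaces. The main theorem of Marino [M, §5.3] states that $|B|$ and $K$ are nevertheless joined by semicosimplicial equivalences, so that their spectral sequences agree from the first page on. Marino and Salvatore use this in their work on non-collapse [MS].

The only previous proof I know is that of [M, §§3–5]. It develops the combinatorics of iterated cofaces and a theory of twisted geometric realizations. It then constructs two spaces of weighted trees, stratifies them, and analyses limits as weights tend to $0$ or $\infty$.

**What is new.**

1. *A short proof* (§3). We enlarge $K(n)$ to an open subset $P(n)$ of a vector space, using the inequalities $\langle u_{ij},x_j-x_i\rangle>0$. Each tree defines a point of $P(n)$, and convexity gives the comparison. We never examine the boundary strata of $K(n)$, and we use no result of [M].
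2. *A correction to the statement* (Proposition 1). For $m\ge3$, the extremal cofaces of [M, §2.3] send some comparable trees to incomparable ones. The bicomplex described there is then undefined. We prove the theorem as printed whenever it is defined, and for all $m\ge2$ after either of two repairs.

**Credit for ideas.** Describing sets of configurations by separation in a prescribed coordinate is familiar from the complete graph operad [Be, BM]. Replacing a lax map by a space of pairs that retracts onto its graph is a device used in [BM, §3]. Our inequalities are those defining expansive motions in rigidity theory [CDR]. I know of no earlier use of the space $P(n)$ in this setting.

## 2. Definitions and statement

Fix $m\ge2$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$.

A semicosimplicial object has cofaces $d^0,\dots,d^{n+1}$ from degree $n$ to degree $n+1$, with $d^ld^k=d^kd^{l-1}$ for $k<l$. Each coface below adds a new label $*$ to $\{1,\dots,n\}$. Afterwards $*$ receives the number $\min(k+1,n+1)$, and the old labels are renumbered in order. We write all formulas before this renumbering.

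### Kontsevich spaces

An *array* is a family $u=(u_{ij})_{1\le i\ne j\le n}$ of vectors in $\mathbb R^m$ with $u_{ji}=-u_{ij}$. A configuration $x$ gives two arrays,
$$\delta(x)_{ij}=x_j-x_i,\qquad \phi(x)_{ij}=\frac{x_j-x_i}{\|x_j-x_i\|}.$$
The space $K(n)$ is the closure of $\phi(\mathrm{Conf}(n))$. The coface $d^k$ keeps the old entries of an array and adds the following ones:

- for $1\le k\le n$: $\ u_{k*}=e_m$, and $u_{*j}=u_{kj}$ for $j\neq k$;
- for $k=0$: $\ u_{*j}=e_m$ for all $j$;
- for $k=n+1$: $\ u_{j*}=e_m$ for all $j$.

These maps satisfy the coface identities on all arrays and restrict to Sinha's cofaces on $K$ [S, §3 and Theorem 4.5]. Sinha's arrays are the negatives of ours.

### Trees

A *tree* $\Gamma$ is a linear order on $\{1,\dots,n\}$ together with a depth in $\{0,\dots,m-1\}$ for each pair of labels. If $j$ lies between $i$ and $l$, the depth of $\{i,l\}$ must be the minimum of the depths of $\{i,j\}$ and $\{j,l\}$. We write $i<_rj$ if $i$ precedes $j$ and the pair has depth $r$.

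The stratum $\mathrm{Conf}(\Gamma)$ consists of the $x$ such that, whenever $i<_rj$, the first nonzero coordinate of $x_j-x_i$ is the $(r+1)$st and is positive. The strata are nonempty and partition $\mathrm{Conf}(n)$.

Put $\Gamma\le\Gamma'$ if, whenever $i<_rj$ in $\Gamma$, either $i<_rj$ in $\Gamma'$ or $\{i,j\}$ has depth greater than $r$ in $\Gamma'$. Equivalently, $\mathrm{Conf}(\Gamma')$ lies in the closure of $\mathrm{Conf}(\Gamma)$ [BZ, Lemma 3.3]. Let $B(n)$ be the simplicial complex of chains in this poset.

A *column* of a tree is a maximal set of labels whose pairs all have depth $m-1$. Geometrically, it is the set of points on one line parallel to $e_m$, ordered from bottom to top. Inserting $*$ anywhere in a column gives a new tree, in which $*$ is related to labels outside the column as the other members are.

For $1\le k\le n$, the coface $d^k$ inserts $*$ immediately above $k$ in its column, as in [M]. For the extremal cofaces we consider two rules.

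- **Marino's rule.** $d^0$ inserts $*$ at the bottom of the first column, and $d^{n+1}$ inserts it at the top of the last column.
- **The label rule.** $d^0$ inserts $*$ at the bottom of the column containing $1$, and $d^{n+1}$ inserts it at the top of the column containing $n$.

For $n=0$, both cofaces give the unique tree with one label.

**Proposition 1.** *Both rules satisfy the coface identities. The cofaces of the label rule preserve the order for every $m\ge2$. Those of Marino's rule preserve it if and only if $m=2$.*

This is a check on the definitions, and we postpone it to §4.

### Witnesses

Say that $x\in(\mathbb R^m)^n$ *witnesses* an array $u$ if
$$\langle u_{ij},\,x_j-x_i\rangle>0\qquad\text{for all } i\ne j .$$
This condition is open, and it is convex in each of $x$ and $u$ separately. Every witness is a configuration.

To a tree $\Gamma$ attach the array $\varepsilon(\Gamma)$ defined by
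$$\varepsilon(\Gamma)_{ij}=e_{r+1}\qquad\text{when } i<_rj .$$
A witness of $\Gamma$ means a witness of $\varepsilon(\Gamma)$. The witnesses of $\Gamma$ form an open convex set $U_\Gamma$ containing $\mathrm{Conf}(\Gamma)$, so these sets cover $\mathrm{Conf}(n)$.

Let $X(n)$ be the nerve of this cover. Its vertices are the trees, and its simplices are the sets of trees with a common witness. Lemma 4 shows that $B(n)\subset X(n)$.

### The theorem

Let $D$ be a semicosimplicial chain complex and $A$ an abelian group. The sum $\sum_k(-1)^kd^k$ makes $D\otimes A$ and $\mathrm{Hom}(D,A)$ into bicomplexes. Filtering by $n$ gives spectral sequences whose first pages are the homology and cohomology of the $D(n)$ with coefficients in $A$.

Singular chains $D=S_*K$ give *Sinha's spectral sequences*. As in [M], we do not normalize in the cosimplicial direction; doing so changes nothing from the second page on.

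Write $C_*$ for oriented simplicial chains. The group $C_qB(n)$ has the chains $\Gamma_0<\dots<\Gamma_q$ as a basis. When the cofaces preserve the order, $D=C_*B$ gives the *barycentric Fox–Neuwirth spectral sequences*.

**Theorem.** *Let $m\ge2$ and choose either rule. Let $Y=X$, or let $Y=B$ provided the chosen cofaces preserve the order.*

1. *The cofaces act simplicially on $Y$. There are maps of semicosimplicial spaces $|Y|\leftarrow Z\to K$ that are homotopy equivalences in every degree.*
2. *For every abelian group $A$, the homology and cohomology spectral sequences of $C_*Y$ are isomorphic to Sinha's from the first page on.*
3. *For $m\ge4$ they converge to $H_*(\overline{\mathrm{Emb}}_m;A)$ and $H^*(\overline{\mathrm{Emb}}_m;A)$, respectively.*

Thus, for every $m\ge2$, the theorem holds on Marino's complex $B$ with the label rule. It also holds with Marino's cofaces unchanged, on the complex $X$, which has the same vertices.

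### Quoted results

We use the following three results, all of which are also inputs to [M]. The first two concern one value of $n$ at a time and are trivial for $n\le1$.

- **(A)** The map $\phi:\mathrm{Conf}(n)\to K(n)$ is a homotopy equivalence [S, Theorem 4.2].
- **(B)** There are points $v(\Gamma)\in\mathrm{Conf}(\Gamma)$ whose affine extension over simplices is a homotopy equivalence $v:|B(n)|\to\mathrm{Conf}(n)$ [BZ, Theorem 3.13 and its construction].
- **(C)** For $m\ge4$, Sinha's homology spectral sequence converges to the homology of $\overline{\mathrm{Emb}}_m$ [S, Theorem 7.2]. This is needed only for part 3.

For $Y=X$ we use the nerve theorem in place of (B). For a finite cover of an open subset of Euclidean space by open convex sets, it says that the map to the nerve given by a subordinate partition of unity is a homotopy equivalence [H, §4.G].

## 3. Proof of the theorem

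Let $P(n)$ be the open set of arrays that have a witness. Convexity in $u$ gives the following principle.

> $(\dagger)$ If $f$ and $g$ are maps into $P(n)$, and $f(t)$ and $g(t)$ have a common witness for each $t$, then the straight-line homotopy from $f$ to $g$ stays in $P(n)$.

The witness need not depend continuously on $t$.

**Lemma 2.** *We have $K(n)\subset P(n)$. This inclusion and the map $\delta:\mathrm{Conf}(n)\to P(n)$ are homotopy equivalences.*

*Proof.* A configuration $x$ witnesses $\delta(x)$, so $\delta$ lands in $P(n)$. The open sets $\{u: x\text{ witnesses }u\}$, indexed by $x$, cover $P(n)$. Choose a subordinate locally finite partition of unity $(\rho_x)$ and put
$$s(u)=\sum_x\rho_x(u)\,x .$$
By convexity in $x$, the point $s(u)$ witnesses $u$. So $s$ is a continuous map $P(n)\to\mathrm{Conf}(n)$.

Since $s(u)$ witnesses both $u$ and $\delta s(u)$, we have $\delta s\simeq\mathrm{id}$ by $(\dagger)$. Both $x$ and $s\delta(x)$ witness $\delta(x)$. The segment between them therefore consists of witnesses, hence of configurations, and $s\delta\simeq\mathrm{id}$.

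Given $u\in K(n)$, choose $x$ with $\|\phi(x)_{ij}-u_{ij}\|<1$ for all $i\ne j$. Unit vectors at distance less than $1$ have positive inner product, so $x$ witnesses $u$. Thus $K(n)\subset P(n)$. Finally, $x$ witnesses both $\phi(x)$ and $\delta(x)$, so $\phi\simeq\delta$ as maps into $P(n)$. By (A), the inclusion is a homotopy equivalence. ∎

**Lemma 3.** *Fix a rule and an index $k$. If finitely many arrays and trees have a common witness, then so do their images under $d^k$.*

*Proof.* The case $n=0$ is trivial. Otherwise let $x$ be a common witness. Put $w=e_1+\dots+e_m$ for Marino's rule and $w=e_m$ for the label rule. Keep the points of $x$ and add
$$x_*=\begin{cases}x_1-Rw,&k=0,\\ x_k+e_m/R,&1\le k\le n,\\ x_n+Rw,&k=n+1.\end{cases}$$
Only the inequalities involving $*$ are new. There are finitely many, so it suffices to show that each holds for all large $R$.

Suppose $1\le k\le n$. Then $\varepsilon(d^k\Gamma)=d^k\varepsilon(\Gamma)$, so we need only consider arrays. The inner product for the pair $(k,*)$ is $1/R>0$. For $j\ne k$, the inner product for $(*,j)$ tends to the positive inner product for $(k,j)$.

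Suppose $k=0$, and let $a$ be the $(*,j)$ entry of $d^0u$ or of $\varepsilon(d^0\Gamma)$. We need
$$\langle a,\,x_j-x_1\rangle+R\langle a,w\rangle>0 .$$
This holds for large $R$ whenever $\langle a,w\rangle>0$. That covers three cases:

- arrays, where $a=e_m$;
- trees under Marino's rule, where $*$ comes first and so $a\in\{e_1,\dots,e_m\}$;
- trees under the label rule with $j$ in the column of $1$, where $a=e_m$.

There remains the label rule with $j$ outside the column of $1$. Then $a=\varepsilon(\Gamma)_{1j}$ is orthogonal to $w=e_m$, and the inequality is the one already known for the pair $(1,j)$.

The case $k=n+1$ is the same, using the $(j,*)$ entry and $x_*-x_j=x_n-x_j+Rw$. ∎

In particular, the cofaces preserve $P$ and act simplicially on $X$.

Write a point of $|X(n)|$ as $t=\sum t_\Gamma\Gamma$, with support $\operatorname{supp}t=\{\Gamma:t_\Gamma>0\}$, and put
$$\varepsilon(t)=\sum t_\Gamma\,\varepsilon(\Gamma).$$
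Any common witness of $\operatorname{supp}t$ witnesses $\varepsilon(t)$. So $\varepsilon$ is a continuous map $|X(n)|\to P(n)$.

**Lemma 4.** *We have $B(n)\subset X(n)$, and $\varepsilon:|Y(n)|\to P(n)$ is a homotopy equivalence for both $Y=B$ and $Y=X$.*

*Proof.* Let $\Gamma_0<\dots<\Gamma_q$ be a chain. The definition of the order gives the following.

> $(\ddagger)$ If $i<_rj$ in $\Gamma_a$ and $b\ge a$, then both $\varepsilon(\Gamma_b)_{ij}$ and $v(\Gamma_b)_j-v(\Gamma_b)_i$ have their first $r$ coordinates zero. Their $(r+1)$st coordinates are nonnegative, and positive if $b=a$.

Put $y=\sum_bR^b\,v(\Gamma_b)$, and suppose $i<_rj$ in $\Gamma_a$. In the $(r+1)$st coordinate of $y_j-y_i$, the term $b=a$ is a positive constant times $R^a$. The later terms are nonnegative, and the earlier terms are $O(R^{a-1})$. So for large $R$ the point $y$ witnesses every $\Gamma_a$. This proves $B(n)\subset X(n)$.

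Now let $t\in|B(n)|$ have this chain as its support, and let $i$ precede $j$ in $\Gamma_0$. By $(\ddagger)$ with $a=0$, each of $\varepsilon(t)_{ij}$ and $\delta(v(t))_{ij}$ has a positive first nonzero coordinate. Let $p_i$ be the position of $i$ in the linear order of $\Gamma_0$. For small $\eta>0$, the configuration
$$z_i=p_i\,(1,\eta,\dots,\eta^{m-1})$$
then witnesses both $\varepsilon(t)$ and $\delta(v(t))$. By $(\dagger)$, the restriction of $\varepsilon$ to $|B(n)|$ is homotopic to $\delta v$. This is a homotopy equivalence by (B) and Lemma 2.

For $X$, let $g:\mathrm{Conf}(n)\to|X(n)|$ be the equivalence given by a partition of unity subordinate to $(U_\Gamma)$. Then $x$ witnesses both $\varepsilon(g(x))$ and $\delta(x)$. Hence $\varepsilon g\simeq\delta$, and $\varepsilon$ is a homotopy equivalence by Lemma 2. ∎

**Proof of part 1.** The map $\varepsilon$ need not commute with the extremal cofaces, so we enlarge its graph. Define the subspace
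$$W(n)=\{(t,u)\in|Y(n)|\times P(n):\ u\text{ and the trees in }\operatorname{supp}t\text{ have a common witness}\}.$$
By Lemma 3, $W$ is a semicosimplicial subspace of $|Y|\times P$. It contains the graph of $\varepsilon$, and it deformation retracts onto that graph by
$$(t,u)\longmapsto\bigl(t,\ (1-\lambda)u+\lambda\,\varepsilon(t)\bigr),\qquad 0\le\lambda\le1 .$$
Indeed, a common witness of $u$ and $\operatorname{supp}t$ witnesses every array on this segment.

On the graph, the two projections are the identity of $|Y(n)|$ and the map $\varepsilon$. By Lemmas 2 and 4, all three semicosimplicial maps in
$$|Y|\longleftarrow W\longrightarrow P\longleftarrow K$$
are therefore homotopy equivalences in each degree.

To obtain a zigzag with only two arrows, take the homotopy pullback of $W\to P\leftarrow K$:
$$Z(n)=\{(t,\gamma):\ \gamma\in P(n)^{[0,1]},\ (t,\gamma(0))\in W(n),\ \gamma(1)\in K(n)\}.$$
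The cofaces act pointwise on paths. A homotopy pullback of a homotopy equivalence is a homotopy equivalence. So $(t,\gamma)\mapsto t$ and $(t,\gamma)\mapsto\gamma(1)$ are the required maps. ∎

**Proof of part 2.** Let $O_*Y$ be the ordered chain complex, which is free on sequences of vertices lying in a common simplex. The standard maps $C_*Y\leftarrow O_*Y\to S_*|Y|$ are chain homotopy equivalences and are natural for simplicial maps [Mu, §§13, 34]. Thus all the maps in
$$C_*Y\longleftarrow O_*Y\longrightarrow S_*|Y|\longleftarrow S_*Z\longrightarrow S_*K$$
commute with cofaces and are chain homotopy equivalences for each $n$. They remain so after applying $-\otimes A$ or $\mathrm{Hom}(-,A)$. The induced maps of spectral sequences are isomorphisms on the first page, and hence on all later pages. ∎

**Proof of part 3.** As in [M], this follows from part 2 and Sinha's convergence theorem (C).

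For completeness, we recall why (C) holds with any coefficients and in cohomology. Take a fibrant replacement $F$ of $K$, so that $\operatorname{Tot}F$ is weakly equivalent to $\overline{\mathrm{Emb}}_m$. Let $T_s$ be the total complex of the part $n\le s$ of the normalized bicomplex of $S_*F$. The normalized first page vanishes in homological degrees $q<n(m-1)/2$; this is the vanishing line behind (C). So for $m\ge4$, convergence says that the natural map $S_*\operatorname{Tot}F\to T_s$ is a homology isomorphism below a degree tending to infinity with $s$. These complexes are free and bounded below. By the universal coefficient theorem, this property and the vanishing line persist under $-\otimes A$ and $\mathrm{Hom}(-,A)$. ∎

## 4. Proof of Proposition 1

**The identities.** We check that $d^ld^k=d^kd^{l-1}$ for $k<l$. For $n=0$, every composite gives the tree $1<_{m-1}2$, so let $n\ge1$.

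Cofaces neither create nor reorder columns. They also do not change which column holds the smallest label, or which holds the largest. So under either rule, applying a coface does not change the columns selected by the extremal cofaces.

If $l=k+1$, both sides insert two consecutive labels, in increasing order, at the place prescribed by $d^k$.

If $l>k+1$, both sides perform the two insertions prescribed on the original tree by $d^k$ and $d^{l-1}$, with the same final numbering. These insertions occur at different places, and so commute, unless $l=n+2$ and $k$ is the top label of the column selected by $d^{n+1}$. In that case both sides end this column with $k,\ k+1,\ n+2$.

**Preservation of order.** Let $\Gamma\le\Gamma'$. Suppose a coface inserts $*$ in the column $L$ of $\Gamma$ and in the column $L'$ of $\Gamma'$. If $L\subset L'$, the order condition holds for every new pair $\{*,j\}$:

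- If $j\in L$, the relation is the same in both trees, because they order $L$ identically.
- If $j\in L'\setminus L$, the depth rises strictly, to $m-1$.
- If $j\notin L'$, fix $c\in L$. In both trees, $*$ is related to $j$ as $c$ is.

Depths do not decrease from $\Gamma$ to $\Gamma'$, so the column of a fixed label can only grow. This gives $L\subset L'$ for the inner cofaces and for the label rule.

For $m=2$, the first column also can only grow. If $c$ is outside the first column of $\Gamma'$, then $j<_0c$ in $\Gamma'$ for some $j$. This forces $j<_0c$ in $\Gamma$, so $c$ is outside the first column of $\Gamma$. The same argument applies to the last column. So Marino's rule preserves the order when $m=2$.

**Failure of Marino's rule for $m\ge3$.** Take $\Gamma=(1<_02)$ and $\Gamma'=(2<_11)$, so that $\Gamma<\Gamma'$. After renumbering, Marino's rule gives
$$d^0\Gamma=(1<_{m-1}2<_03),\qquad d^0\Gamma'=(1<_{m-1}3<_12).$$
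The depth of $\{1,2\}$ falls from $m-1$ to $1$, while the depth of $\{1,3\}$ rises from $0$ to $m-1$. The two trees are therefore incomparable. The same $\Gamma$ and $\Gamma'$ also have incomparable images under $d^3$, namely $(1<_02<_{m-1}3)$ and $(2<_11<_{m-1}3)$. ∎
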